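# Exact uniform error bounds for smoothing splines

Claude

*Autonomous unpublished manuscript*

**Abstract:** In nonparametric regression with a random design, the uniform error of the smoothing spline is shown to be almost surely asymptotic to a deterministic quantity, uniformly in the smoothing parameter. The range on which the bound of Eggermont and LaRiccia (2006) holds is characterized by a necessary and sufficient moment condition. It reaches down to $n^{-1}\log n$ for noise with an exponential moment and, for splines of order at least two, never further. In smooth problems, the error is the larger of an explicit boundary bias and an explicit interior noise term.

## 1. Introduction

This paper determines the almost sure size of the uniform error of smoothing splines of any order, simultaneously for all admissible smoothing parameters. The method is to compare the exact weight function of the spline with its population version directly in the supremum norm.

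Let $(X_i,Y_i)$, $i\ge1$, be independent copies of $(X,Y)$, with $X\in[0,1]$. Write $f_o(x)=\mathbb E[Y\mid X=x]$, $D=Y-f_o(X)$ and $D_i=Y_i-f_o(X_i)$. The standing assumptions are that, for some integer $m\ge1$,

$$f_o\in W^{m,\infty}(0,1),\tag{1.1}$$

$$X\text{ has a density }w\text{ with }0<w_1\le w\le w_2<\infty,\tag{1.2}$$

$$\sigma^2(x)=\mathbb E[D^2\mid X=x]\text{ is bounded.}\tag{1.3}$$

With $\|\cdot\|$ the $L^2(0,1)$ norm, the smoothing spline $f^{nh}$ is the minimizer over $W^{m,2}(0,1)$ of

$$\tfrac1n\sum_{i=1}^n|f(X_i)-Y_i|^2+h^{2m}\|f^{(m)}\|^2.\tag{1.4}$$

Eggermont and LaRiccia [4] strengthen (1.3) to

$$\sup_x\mathbb E[\,|D|^\kappa\mid X=x]<\infty\quad\text{for some }\kappa>2.\tag{1.5}$$

Their Main Theorem states that, almost surely,

$$\limsup_{n\to\infty}\sup_{a_n\le h\le1/2}\frac{\|f^{nh}-f_o\|_\infty}{r_{nh}}<\infty,\qquad r_{nh}^2=h^{2m}+\frac{\log(1/h)\vee\log\log n}{nh},\tag{1.6}$$

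where $a_n=\gamma(n^{-1}\log n)^{1-2/\lambda}$ and $2<\lambda<\min(\kappa,4)$. This range stops short of $n^{-1/2}$ however light the tails are, and the value of the limit is not identified.

For convolution-kernel estimators, uniform-in-bandwidth bounds are due to Einmahl and Mason [7], and exact constants are found in [2, 6, 19]. Confidence bands for splines are treated in [5] and by Shang and Cheng [15]. Sup-norm bounds for kernel ridge regression are given by Yang, Bhattacharya and Pati [20], Tuo and Zou [17], Hou and Li [8] and Peng [13]. These four papers concern orders of magnitude for light-tailed noise; [8] reaches bandwidths of order $n^{-1}\log n$ for a wavelet kernel. I know of no earlier necessary and sufficient condition for (1.6), nor of an almost sure equivalent for the total error of the spline.

To state the results, put

$$\mathcal D_n(\gamma)=[\gamma n^{-1}\log n,\tfrac12],\qquad L_{nh}=\log(1/h)+\log\log n,\qquad u_{nh}=\sqrt{(nh)^{-1}\log n}.$$

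Considering $h\ge n^{-1/(2m+2)}$ and $h<n^{-1/(2m+2)}$ separately shows that $r_{nh}\asymp h^m+u_{nh}$ on $\mathcal D_n(\gamma)$. Monotonicity of sequences is required only from some index on.

**Definition 1.** A positive sequence $b_n$ is an *envelope* if $\sum_n\mathbb P(|D|>b_n)<\infty$ and, for some $\delta>0$, one of the following holds.

- **(P)** $b_n/n^\delta$ is nondecreasing.
- **(E)** $b_n/\log n$ is nondecreasing, $b_n=O(n^{1/2-\delta})$, and $\sup_x\mathbb P(|D|>b_n\mid X=x)=O(1/n)$.

Thus $n^{1/\kappa}$ is an envelope when $\mathbb E|D|^\kappa<\infty$. A multiple of $\log n$ is an envelope when $\mathbb E[e^{c|D|}\mid X]$ is bounded for some $c>0$.

**Theorem 1.** *Assume (1.1)–(1.3), and let $b_n$ be an envelope. For each $\gamma>0$ there is a constant $C$, independent of $f_o$, such that almost surely, for all large $n$ and all $h\in\mathcal D_n(\gamma)$,*

$$\|f^{nh}-f_o\|_\infty\le C\Big\{h^m\|f_o^{(m)}\|_\infty+\sqrt{\frac{L_{nh}}{nh}}+\frac{b_n}{nh}\Big\}.$$

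The resulting range for (1.6) cannot be enlarged.

**Theorem 2.** *Assume (1.1)–(1.3). Let $a_n\le\frac12$ be nonincreasing, and put $d_n=na_n^{m+1}+\sqrt{na_n\log n}$.*

*(a) Let $na_n$ be nondecreasing, with $\liminf na_n/\log n>0$. Suppose that $d_n\asymp b_n$, where either $b_n$ satisfies (P), or $b_n$ satisfies the first two conditions of (E) and $D$ is independent of $X$. Then the following are equivalent:*

- *(i) the bound (1.6) holds almost surely;*
- *(ii) $\|f^{nh}-f_o\|_\infty=O(r_{nh})$ almost surely along $h=a_n$;*
- *(iii) $\sum_n\mathbb P(|D|>Cd_n)<\infty$ for some $C$.*

*(b) If $m\ge2$, $\mathbb P(D\ne0)>0$ and $\liminf na_n/\log n=0$, then the limit in (1.6) is almost surely infinite.*

For noise independent of the design, this gives the following table. Here even (1.3) need not be assumed, see Remark 1.

| $a_n$ | (1.6) holds if and only if |
|---|---|
| $\gamma n^{-1}\log n$ | $\mathbb E e^{c\lvert D\rvert}<\infty$ for some $c>0$ |
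| $\gamma n^{2/\kappa-1}/\log n$, with $\kappa\ge2+1/m$ | $\mathbb E\lvert D\rvert^\kappa<\infty$ |
| $\gamma(n^{-1}\log n)^{1/(2m+1)}$ | $\mathbb E[\lvert D\rvert^{2+1/m}/\log^{1+1/m}(e+\lvert D\rvert)]<\infty$ |
| $\gamma n^{-(1-1/\kappa)/(m+1)}$, with $1<\kappa<2+1/m$ | $\mathbb E\lvert D\rvert^\kappa<\infty$ |

Such conditions are familiar from Lai's law for delayed sums [9]. Part (b) needs $m\ge2$. For $m=1$ the spline lies between the extreme $Y_i$, so with bounded noise (1.6) holds for every $a_n$.

Now to the exact size of the error. Let $\mathfrak R_h$ be the reproducing kernel of $W^{m,2}(0,1)$ for the inner product $\int fg\,w+h^{2m}\int f^{(m)}g^{(m)}$, and put

$$B_h(t)=\mathbb E[f_o(X)\mathfrak R_h(X,t)]-f_o(t),\qquad v_h(t)=\big(h\,\mathbb E[D^2\mathfrak R_h(X,t)^2]\big)^{1/2}.$$

A nonempty set $\mathcal T\subset[0,1]$ is *$h$-separated* if its points are at least $h$ apart. With the supremum over all such sets, define

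$$\Lambda_{nh}=\sup_{\mathcal T}\ \min_{t\in\mathcal T}\Big\{|B_h(t)|+v_h(t)\sqrt{\frac{2\log\#\mathcal T}{nh}}\Big\}.\tag{1.7}$$

This is modelled on the known formula for the order of a maximum of Gaussian variables with unequal variances, see [18]. The exact result requires

$$s_T\overset{\rm def}=\sup_x\mathbb E[D^2\mathbb 1(|D|>T)\mid X=x]\longrightarrow0\quad(T\to\infty),\tag{1.8}$$

which is weaker than (1.5).

**Main Theorem.** *Assume (1.1)–(1.3) and (1.8), and let $b_n$ be an envelope. For all $\gamma,\varepsilon>0$ there is a constant $C$ such that almost surely, for all large $n$ and all $h\in\mathcal D_n(\gamma)$,*

$$\big|\,\|f^{nh}-f_o\|_\infty-\Lambda_{nh}\big|\le\varepsilon(\Lambda_{nh}+u_{nh})+C\,\frac{b_n}{nh}.\tag{1.9}$$

*In case (P), one may take $C=\varepsilon$.*

*If $\mathbb P(D\neq0)>0$ and $f_o$ is not a polynomial of degree less than $m$, then $u_{nh}=O(\Lambda_{nh})$ uniformly on $\mathcal D_n(\gamma)$. In particular, under these two conditions and (1.5), almost surely,*

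$$\lim_{n\to\infty}\ \sup_{\gamma n^{2/\kappa-1}/\log n\,\le\, h\,\le\,1/2}\ \Big|\frac{\|f^{nh}-f_o\|_\infty}{\Lambda_{nh}}-1\Big|=0.\tag{1.10}$$

No continuity of $w$, $\sigma$ or $f_o^{(m)}$ is needed, the boundary is included, and $h$ may depend on the data. With a bounded conditional exponential moment, (1.10) extends to $h\ge a_n$ whenever $na_n/\log n\to\infty$. At $h\asymp n^{-1}\log n$ itself, the constant is not determined here.

In smooth problems, $\Lambda_{nh}$ can be evaluated. Let $U\in W^{m,2}(0,\infty)$ be the solution of

$$\int_0^\infty\big(Ug+U^{(m)}g^{(m)}\big)=g^{(m-1)}(0)\quad\text{for all }g\in W^{m,2}(0,\infty).\tag{1.11}$$

For $m=1$, $U(y)=e^{-y}$. For $m=2$, $U(\sqrt2\,y)=e^{-y}(\sin y-\cos y)$. In both cases $\|U\|_\infty=1$. Put

$$\alpha(t)^2=\frac{2m-1}{2m^2\sin(\pi/2m)}\,\sigma^2(t)\,w(t)^{\frac1{2m}-1},\qquad\alpha=\max_t\alpha(t),\qquad\beta=\|U\|_\infty\max_{t\in\{0,1\}}\frac{|f_o^{(m)}(t)|}{\sqrt{w(t)}}.$$

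**Corollary.** *In the setting of (1.9), let $w$, $\sigma$ and $f_o^{(m)}$ be continuous. Let $b_n=O(d_n)$ in case (P), or $b_n=o(d_n)$ in case (E), with $d_n$ as in Theorem 2. If $h_n^*\to0$, then almost surely, uniformly in $a_n\le h\le h_n^*$,*

$$\|f^{nh}-f_o\|_\infty=\max\Big\{\beta h^m,\ \alpha\sqrt{\frac{\log(1/h)}{nh}}\Big\}+o(r_{nh}).$$

A maximum appears, rather than a sum, because the bias is concentrated at the boundary (compare Rice and Rosenblatt [14]), while the noise peaks in the interior. For continuous $w$ and $\sigma$, the constant $\mathfrak Q_{UE}$ of [4, (1.12)], for which a bootstrap was suggested there, therefore equals $\alpha$.

## 2. The smoothing spline estimator

Throughout, $0<h\le\frac12$, and $c,C$ are positive constants that depend on neither $n$, $h$ nor the location in $[0,1]$. For a finite signed measure $\nu$ on $[0,1]$, let

$$\omega_h(\nu)=h^{-1}\sup\{|\nu(I)|:I\text{ an interval},\ |I|\le h\}.$$

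Write $g\nu$ for the measure $g\,d\nu$. Integration by parts gives, for Lipschitz $g$ and $|I|\le h$,

$$\Big|\int_Ig\,d\nu\Big|\le h\,\omega_h(\nu)\{\|g\|_{\infty,I}+h\|g'\|_{\infty,I}\}.\tag{2.1}$$

For a positive measure $\mu$, put $\langle f,g\rangle_{\mu h}=\int fg\,d\mu+h^{2m}\int f^{(m)}g^{(m)}$.

**Definition 2.** Let $A\ge1$ and $\rho=\min(Ah,1/(2m))$. The measure $\mu$ is *$A$-regular at scale $h$* if $\mu(I)\le Ah$ for intervals with $|I|\le h$, and $\mu(I)\ge h/A$ for intervals with $|I|\ge\rho$.

Exponential bounds for spline kernels have a long history, see [3, 12, 16]. The version below covers discrete measures. Its proof uses the exponential weights of Combes and Thomas [1].

**Lemma 1.** *If $\mu$ is $A$-regular at scale $h$, then $\langle\cdot,\cdot\rangle_{\mu h}$ has a reproducing kernel $R$. With constants depending only on $m$ and $A$,*

$$R(t,t)\ge c/h,\qquad|\partial_s^kR(s,t)|\le Ch^{-k-1}e^{-c|s-t|/h},\quad0\le k\le2m-1.\tag{2.2}$$

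*Proof.* Partition $[0,1]$ into intervals $J$ with lengths between $2m\rho$ and $4m\rho$, hence comparable to $h$. For $f\in W^{m,2}(0,1)$, let $e_J^2$ be the contribution of $J$ to $\|f\|_{\mu h}^2$. Let $p$ be the Taylor polynomial of $f$ of degree $m-1$ at an endpoint of $J$. Then $h^k\|(f-p)^{(k)}\|_{\infty,J}\le Ch^{-1/2}e_J$ for $k<m$.

The interval $J$ contains $m$ subintervals of length $\rho$ at mutual distance at least $\rho$. Each contains a point where $|f|\le(A/h)^{1/2}e_J$. Lagrange interpolation at these points bounds $p$ and its derivatives, so $h^k\|f^{(k)}\|_{\infty,J}\le Ch^{-1/2}e_J$ for $k<m$. Hence

$$h\|f\|_\infty^2+\sum_{k=0}^mh^{2k}\|f^{(k)}\|^2\le C\|f\|_{\mu h}^2.\tag{2.3}$$

So $R$ exists. A bump $g$ of width $h$ with $g(t)=1$ gives $R(t,t)\ge\|g\|_{\mu h}^{-2}\ge c/h$.

Next, let $E(s)=e^{a(s-t)/h}$ with $|a|\le1$, and $g=E\,R(\cdot,t)$. The reproducing property gives $\langle g/E,Eg\rangle_{\mu h}=g(t)$. By Leibniz's rule and (2.3), the left side differs from $\|g\|_{\mu h}^2$ by at most $C|a|\,\|g\|_{\mu h}^2$. For $a=\pm c$ with $c$ small, therefore,

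$$\tfrac12\|g\|_{\mu h}^2\le g(t)\le Ch^{-1/2}\|g\|_{\mu h}.$$

Thus $\|g\|_\infty\le C/h$ by (2.3). The two signs of $a$ give the case $k=0$.

For a signed measure $\nu$, the function $\phi=R\nu=\int R(s,\cdot)\,d\nu(s)$ is characterized by $\langle\phi,g\rangle_{\mu h}=\int g\,d\nu$ for all $g$. In particular, as distributions on $(0,1)$,

$$(-h^2)^m\phi^{(2m)}=\nu-\phi\mu.\tag{2.4}$$

On an interval $J$ of length $h$, Taylor's formula and Markov's inequality for polynomials give

$$h^k\|\phi^{(k)}\|_{\infty,J}\le C\{\|\phi\|_{\infty,J}+h^{2m-1}\operatorname{osc}_J\phi^{(2m-1)}\},\quad k\le2m-1.\tag{2.5}$$

By (2.4), the last term in the braces is at most $h^{-1}\sup_{I\subset J}|\nu(I)|+A\|\phi\|_{\infty,J}$. Taking for $\nu$ the unit mass at $t$ finishes the proof. ∎

**Lemma 2.** *In the setting of Lemma 1, let $B=R(f_o\mu)-f_o$. For all $\nu$, $t$ and $K>0$,*

$$\|R\nu\|_\infty+h\|(R\nu)'\|_\infty\le C\omega_h(\nu),\qquad\Big|\int_{|s-t|>Kh}R(s,t)\,d\nu(s)\Big|\le Ce^{-cK}\omega_h(\nu),\tag{2.6}$$

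$$\|B\|_\infty+h\|B'\|_\infty\le Ch^m\|f_o^{(m)}\|_\infty.\tag{2.7}$$

*Proof.* Sum (2.1) over consecutive intervals of length $h$, using (2.2). This gives (2.6) apart from the derivative, which follows from (2.5). As in [4, Lemma 6], the reproducing property gives

$$B(t)=-h^{2m}\int_0^1\partial_s^mR(s,t)f_o^{(m)}(s)\,ds,\tag{2.8}$$

which bounds $\|B\|_\infty$. For $B'$, apply (2.5) to $f_o+B-p$, where $p$ is a Taylor polynomial of $f_o$ of degree $m-1$ on $J$, and note that $(-h^2)^m(f_o+B)^{(2m)}=-B\mu$. ∎

The law $W$ of $X$ is regular at all scales, with a single $A$, and its kernel is $\mathfrak R_h$. The dependence on $h$ is mild.

**Lemma 3.** *If $|h'/h-1|\le\eta$ and $\eta$ is small enough, then*

$$\|\mathfrak R_{h'}\nu-\mathfrak R_h\nu\|_\infty\le C\eta\|\mathfrak R_h\nu\|_\infty,\qquad\|B_{h'}-B_h\|_\infty\le C\eta\|B_h\|_\infty,\qquad\|v_{h'}-v_h\|_\infty\le C\eta.$$

*Proof.* Let $\theta=(h/h')^{2m}$. Multiplying the equation for $\mathfrak R_{h'}\nu$ by $\theta$ gives

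$$\mathfrak R_{h'}\nu=\theta\,\mathfrak R_h\nu+(1-\theta)\,\mathfrak R_h[(\mathfrak R_{h'}\nu)W].$$

The map $g\mapsto\mathfrak R_h(gW)$ is bounded on $L^\infty$ by (2.6), and is a contraction on $L^2(W)$. So the first claim holds in both norms. Its $L^2(W)$ version, for a unit mass, gives the third claim. For $\nu=f_oW$, the identity reads $B_{h'}-B_h=(1-\theta)\mathfrak R_h(B_{h'}W)$, which gives the second. ∎

## 3. The design sums

**Lemma 4.** *Let $(X_i,Z_i)$ be independent copies of $(X,Z)$, with $Z$ bounded. Almost surely, for all large $n$, all $0\le l<n$ and all intervals $I$,*

$$\Big|\sum_{i=l+1}^n\{Z_i\mathbb 1_I(X_i)-\mathbb E[Z\mathbb 1_I(X)]\}\Big|\le C\{\sqrt{(n-l)|I|\log n}+\log n\}.$$

*Proof.* We may assume $Z\ge0$. For intervals with endpoints in $n^{-1}\mathbb Z$, there are $O(n^3)$ inequalities. By Bernstein's inequality, each fails with probability at most $2n^{-5}$ if $C$ is large. Any other interval lies between two of these whose lengths differ by at most $2/n$. Apply the Borel–Cantelli lemma. ∎

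Let $W_n$ be the empirical measure of the design. With $Z=1$, the lemma gives

$$|W_n(I)-W(I)|\le\tfrac12w_1|I|+Cn^{-1}\log n.$$

Hence, for each $\gamma>0$ there is an $A$ such that almost surely, for all large $n$ and all $h\in\mathcal D_n(\gamma)$, the measure $W_n$ is $A$-regular at scale $h$. The lemma also gives

$$\omega_h(W_n-W)\le Cu_{nh}.\tag{3.1}$$

Let $R_{nh}$ be the kernel for $\mu=W_n$, and put

$$\nu_n=\tfrac1n\sum_{i=1}^nD_i\delta_{X_i},\qquad\varphi^{nh}=R_{nh}\nu_n,\qquad\mathfrak S_{nh}=\mathfrak R_h\nu_n.$$

The normal equations for (1.4) say that $f^{nh}=R_{nh}(f_oW_n+\nu_n)$.

**Theorem 3.** *Under (1.1) and (1.2), almost surely, for all large $n$ and all $h\in\mathcal D_n(\gamma)$,*

$$\|f^{nh}-f_o-\varphi^{nh}\|_\infty\le Ch^m\|f_o^{(m)}\|_\infty,\tag{3.2}$$

$$c\,\|\mathfrak S_{nh}\|_\infty\le\|\varphi^{nh}\|_\infty\le C\omega_h(\nu_n),\tag{3.3}$$

$$\|f^{nh}-f_o-B_h-\mathfrak S_{nh}\|_\infty\le Cu_{nh}\{h^m\|f_o^{(m)}\|_\infty+\omega_h(\nu_n)\}.\tag{3.4}$$

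*Proof.* Lemma 2 with $\mu=W_n$ gives (3.2) and the upper bound in (3.3). Let $\psi=B_h+\mathfrak S_{nh}$. Subtracting the defining equations gives

$$\mathfrak S_{nh}-\varphi^{nh}=\mathfrak R_h[\varphi^{nh}(W_n-W)],\qquad f^{nh}-f_o-\psi=-R_{nh}[\psi\,(W_n-W)].$$

Regularity gives $\omega_h(\varphi^{nh}(W_n-W))\le C\|\varphi^{nh}\|_\infty$, so the first identity and (2.6) complete (3.3). By (2.1) and (3.1),

$$\omega_h(\psi\,(W_n-W))\le Cu_{nh}\{\|\psi\|_\infty+h\|\psi'\|_\infty\}.$$

The second identity and Lemma 2 now give (3.4). ∎

## 4. Random sums

We next bound $\omega_h(\nu_n)$, keeping track of the contribution of the large errors. For $T\ge0$, let $\nu_n^T$ be defined like $\nu_n$, with $D$ replaced by

$$D^T=D\mathbb 1(|D|>T)-\mathbb E[D\mathbb 1(|D|>T)\mid X].$$

Note that $\nu_n^0=\nu_n$. We use the Fuk–Nagaev inequality [11, Corollary 1.8]: for a sum $S$ of independent centered variables $\xi_i$, and $q\ge2$,

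$$\mathbb P(|S|>y)\le C_q\,y^{-q}\sum\mathbb E|\xi_i|^q+2\exp\Big(-c_q\,y^2\big/\sum\mathbb E\xi_i^2\Big).\tag{4.1}$$

**Theorem 4.** *Assume (1.2) and (1.3), and let $b_n$ be an envelope. There is a constant $C$ such that for each $T\ge0$, almost surely, for all large $n$ and all $h\in\mathcal D_n(\gamma)$,*

$$\omega_h(\nu_n^T)\le C\Big\{s_T^{1/4}\sqrt{\frac{L_{nh}}{nh}}+\frac{b_n}{nh}\Big\}.$$

*In case (P), $b_n$ may be replaced by $\eta b_n$, for any $\eta>0$, with the same $C$.*

*Proof.* Let $N$ run through the powers of two, let $N\le n<2N$, and write $b=b_N$ and $s=s_T$. We may assume $s>0$. Put

$$\zeta_i=D_i\mathbb 1(T<|D_i|\le b),\qquad\xi_i=\zeta_i-\mathbb E[\zeta_i\mid X_i].$$

Since $b_n$ is monotone, $\sum_NN\,\mathbb P(|D|>b_N)<\infty$. So almost surely $\max_{i\le2N}|D_i|\le b$ for large $N$, and $\pi_N=\sum_{i\le2N}\mathbb P(|D_i|>b\mid X_i)\to0$. For large $N$, then, $\xi_i-D_i^T=\mathbb E[D_i\mathbb 1(|D_i|>b)\mid X_i]$. By Cauchy–Schwarz, for $|I|\le h$,

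$$\sum_{i\le n}\mathbb 1_I(X_i)|\xi_i-D_i^T|\le\sqrt{s\,nW_n(I)\,\pi_N}=o(\sqrt{s\,nh}).$$

It thus suffices to consider the $\xi_i$.

For $j\ge1$, write $h_j=2^{-j}$, $L_j=L_{Nh_j}$ and $y_j=s^{1/4}\sqrt{Nh_jL_j}$. Let $j_0$ be the first $j$ with $y_j\le b$. As $b\ge c\log N$, we have $h_{j_0}\ge1/N$ for large $N$, so $L_j\le2\log N$ for $j\le j_0$. Put $x_j=K(y_j+b)$, with $K$ a large constant. For a dyadic interval $J$ of length $h_j$, let

$$S_J=\sum_{i\le2N}\xi_i\mathbb 1_J(X_i),\qquad M_J=\max_{l\le2N}\ \sup_{I\subset J}\Big|\sum_{i\le l}\xi_i\mathbb 1_I(X_i)\Big|.$$

Conditionally on the design, the sums over initial segments of $J$ are martingales both in $l$ and in the endpoint of the segment. Apply Doob's $L^2$ inequality in each parameter to the convex function $(|\cdot|-x)_+$ of these sums. Since $I$ is a difference of two initial segments,

$$\mathbb P(M_J>4x)\le16x^{-2}\,\mathbb E(|S_J|-x)_+^2\le32x^{-2}\int_x^\infty y\,\mathbb P(|S_J|>y)\,dy.\tag{4.2}$$

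We claim that

$$\sum_N\sum_{j\le j_0}\sum_{|J|=h_j}\mathbb P(M_J>4x_j)<\infty.\tag{4.3}$$

This suffices. An interval of length at most $h$ is covered by two dyadic intervals of length $h_j$, with $j\le j_0$, where either $h_j<2h$ or $j=j_0$; and $x_{j_0}\le2Kb$. Note also that

$$\sum_N\sum_j2^je^{-2L_j}=\sum_N(\log N)^{-2}\sum_j2^{-j}<\infty.\tag{4.4}$$

*Case (P).* Take $q>\max(2,1/\delta)$. The variance of $S_J$ is at most $2w_2sNh_j\le Cy_j^2/L_j$. For $K$ large, (4.1) and (4.2) give

$$\mathbb P(M_J>4x_j)\le Ce^{-2L_j}+CNx_j^{-q}\,\mathbb E[|\xi_1|^q\mathbb 1_J(X_1)].$$

The first term is handled by (4.4). For large $N$ we have $y_{j+1}^2\le\frac34y_j^2$, so $\sum_{j\le j_0}x_j^{-q}\le Cb^{-q}$. If $N_0$ is the first $N$ with $b_N\ge|D|$, the second terms therefore sum to at most

$$C\,\mathbb E\sum_{N\ge N_0}N(|D|/b_N)^q\le C\,\mathbb E\sum_{N\ge N_0}N(N_0/N)^{q\delta}\le C\,\mathbb EN_0<\infty.$$

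This proves (4.3), with $K$ depending only on $\delta$, $w_2$ and $s_0$. Moreover, $\eta b_n\ge b_{\lfloor n/l\rfloor}$ for a large fixed $l$. So $\eta b_n$ is an envelope with the same $\delta$, which gives the last assertion of the theorem.

*Case (E).* Let $\theta_0=\delta\log N/(2b)$. For $l\le N$ and $0\le y\le b_l$, monotonicity gives $2\theta_0y\le\delta\log l$, so $y^2e^{2\theta_0y}\le Cl^{1-\delta}$. The event $b_{l/2}<|D|\le b_l$ has conditional probability $O(1/l)$. Summing over dyadic $l$ shows that $\mathbb E[\zeta_1^2e^{2\theta_0|\zeta_1|}\mid X_1]\le C$. By Cauchy–Schwarz, $\mathbb E[\zeta_1^2e^{\theta_0|\zeta_1|}\mid X_1]\le C\sqrt s$.

Since $e^z\le1+z+\frac12z^2e^{|z|}$ and $\theta_0$ is bounded, we get, for $|\theta|\le\theta_0$,

$$\mathbb Ee^{\theta S_J}\le\exp(C\sqrt s\,Nh_j\theta^2)=\exp(C\theta^2y_j^2/L_j).$$

Choose $\theta=\min(\theta_0,L_j/y_j)$. Then $\mathbb P(|S_J|>y)\le2e^{CL_j-\theta y}$ and $\theta x_j\ge K\min(\delta/4,1)L_j$. For $K$ large, (4.2) is at most $Ce^{-2L_j}$, and (4.4) proves (4.3). ∎

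## 5. The range of the smoothing parameter

*Proof of Theorem 1.* Combine (3.2), (3.3) and Theorem 4 with $T=0$. ∎

*Proof of Theorem 2(a).* Under (iii), a multiple of $b_n$ is an envelope. In case (E), this uses that a monotone summable sequence is $O(1/n)$. For $h\ge a_n$ we have $d_n/(nh)\le h^m+u_{nh}$, so Theorem 1 gives (i). Clearly (i) implies (ii).

Assume (ii), and let $h=a_n$. By (3.2) and (3.3), $\|\mathfrak S_{nh}\|_\infty=O(d_n/(nh))$ almost surely. Since $1\le a_{n-1}/a_n\le n/(n-1)$, Lemma 3 gives the same bound for $\mathfrak S_{n-1,h}$. Now

$$D_n\,\mathfrak R_h(X_n,X_n)=n\,\mathfrak S_{nh}(X_n)-(n-1)\,\mathfrak S_{n-1,h}(X_n),$$

and $\mathfrak R_h(X_n,X_n)\ge c/h$. Hence $|D_n|=O(d_n)$ almost surely, and the second Borel–Cantelli lemma gives (iii). ∎

**Remark 1.** The proof of necessity did not use (1.3). For sufficiency, the moment conditions in the table imply (1.3) when the noise is independent of the design, unless $1<\kappa<2$.

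In that case, take $T=0$, $J=[0,1]$ and $x=b=N^{1/\kappa}$ in (4.2). This gives $\mathbb P(M_J>4b)\le32Nb^{-2}\mathbb E[D^2\mathbb 1(|D|\le b)]$. The centering terms, divided by $b$, have expected absolute sum at most $2Nb^{-1}\mathbb E[|D|\mathbb 1(|D|>b)]$. Both quantities are summable over dyadic $N$ if $\mathbb E|D|^\kappa<\infty$. So $\omega_h(\nu_n)=O(n^{1/\kappa}/(nh))=O(h^m)$ on the stated range, and Theorem 3 gives (1.6).

*Proof of Theorem 2(b).* The idea is that a cluster of observations inside a gap of the design forces a slope on the spline, which is then extrapolated across the gap.

Since $\mathbb E[D\mid X]=0$ and $D$ is nondegenerate, there are $p>0$, $0<z<z'$ and a set $G$ of positive measure such that $\mathbb P(z\le\pm D\le z'\mid X=x)\ge p$ for $x\in G$ and both signs. Choose $n_j\to\infty$ with $n_ja_{n_j}/\log n_j\to0$, and let $N=2n_j$. Fix a large $\ell$, and put

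$$g=c_0N^{-1}\log N,\qquad h=g/\ell,\qquad\eta=h/\sqrt\ell,\qquad k=\lceil N\eta\rceil.$$

The constants below, including $c_0$, do not depend on $\ell$. Let the sample size $n$ be Poisson with mean $N$, independent of the data. Call a window $[t-2g,t+2g]\subset(0,1)$ *good* if it contains exactly $2k$ design points, namely

- $k$ points in $[t-2\eta,t-\eta]$, with $-z'\le D_i\le-z$;
- $k$ points in $[t+\eta,t+2\eta]$, with $z\le D_i\le z'$.

By Lebesgue's density theorem, for large $N$ there are at least $c/g$ disjoint windows in which $G$ fills half of each short interval. These windows are good independently of each other. Each is good with probability at least $e^{-4w_2Ng}c^{2k}\ge e^{-CNg}$, which exceeds $N^{-1/2}$ for small $c_0$. So with probability tending to one, some window is good and $N/2\le n\le2N$. Then also $h\ge a_n$ for large $j$.

Work in a good window, and write $\varphi=\varphi^{nh}$ and $Q=\|\varphi\|_\infty$. By (2.4), $\varphi$ agrees on $[t-2g,t-2\eta]$ with a polynomial $P$ of degree at most $2m-1$. On $[t-2\eta,t+2\eta]$, Markov's inequality gives $|P'|\le CQ/g$, while (2.4) gives $|(\varphi-P)^{(2m-1)}|\le Ch^{-2m}\eta(1+Q)$. Hence, on this interval,

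$$\eta|\varphi'|\le CQ\eta/g+C(\eta/h)^{2m}(1+Q)\le C(1+Q)/\ell.\tag{5.1}$$

Let $t_0$ be the mean of the $2k$ design points, so $|t_0-t|\le\eta/2$. Put $\chi(x)=(x-t_0)\chi_0((x-t_0)/g)$, where $\chi_0$ is smooth, supported in $[-1,1]$, and equal to one on $[-\frac12,\frac12]$. Then $\int\chi\,dW_n=0$, and (2.4) gives

$$\int\chi\,d\nu_n=\int\chi\,(\varphi-\varphi(t_0))\,dW_n+(-h^2)^m\int\varphi\,\chi^{(2m)}.$$

The left side is at least $c\eta^2$, by the signs of the $D_i$. By (5.1), the first term on the right is at most $C\eta^2(1+Q)/\ell$. The second is at most $CQh^2\ell^{2-2m}\le CQ\eta^2/\ell$, because $m\ge2$. Thus $1+Q\ge c\ell$.

On the other hand, $r_{nh}\le C\sqrt\ell$, and (3.2) tends to zero. So with probability tending to one, the ratio in (1.6) exceeds $c\sqrt\ell$ for some $n\ge n_j$ and some $h\in[a_n,\frac12]$. Let $j\to\infty$, and then $\ell\to\infty$. ∎

## 6. C-splines

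The function $f_o+B_h+\mathfrak S_{nh}$ is the continuous spline, or C-spline, of [4]. In this section its uniform error is determined for bounded noise.

**Lemma 5.** *Assume (1.1)–(1.3), and let $1/n\le h\le\frac12$, with $n$ large.*

*(a) $\|B_h\|_\infty\le\Lambda_{nh}\le\|B_h\|_\infty+Cu_{nh}$.*

*(b) If $h'/h$ and $n'/n$ are within a small $\eta$ of one, then*
$$|\Lambda_{n'h'}-\Lambda_{nh}|\le C\eta(\|B_h\|_\infty+u_{nh})+C(nh)^{-1/2}.$$

*(c) If $f_o$ is not a polynomial of degree less than $m$, then $\|B_h\|_\infty\ge ch^{2m}$.*

*(d) If, in addition, $\mathbb P(D\ne0)>0$, then $\Lambda_{nh}\ge cu_{nh}$.*

*Proof.* For (a), use singletons for the lower bound, and $v_h\le C$ and $\#\mathcal T\le n+1$ for the upper bound. Part (b) follows from Lemma 3, since keeping every other point of an $h$-separated set gives a $2h$-separated one.

For (c), let $\phi=f_o+B_h$. Testing its defining equation with $\phi$ gives

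$$h^{2m}\|\phi^{(m)}\|^2=-\int B_h\phi\,dW\le C\|B_h\|_\infty.$$

Let $\Delta>0$ be the uniform distance from $f_o$ to the polynomials of degree less than $m$. Taylor's formula gives $\|\phi^{(m)}\|\ge\Delta-\|B_h\|_\infty$. So either $\|B_h\|_\infty\ge\Delta/2$ or $\|B_h\|_\infty\ge ch^{2m}$.

Part (c) gives (d) for $h\ge n^{-1/(4m+2)}$. For smaller $h$, note that $\mathfrak R_h(x,t)\ge c/h$ for $|x-t|\le ch$, by (2.2). So $\int v_h^2\ge c\,\mathbb ED^2$. As $v_h\le C$, it follows that $v_h\ge c$ on a set of measure at least $c$. That set contains an $h$-separated set of at least $c/h$ points, which gives (d). ∎

We use Kolmogorov's converse exponential inequality [10, Lemma 8.1]. Let $S$ be a sum of independent centered variables bounded by $a$, with variance $\tau^2$. For each $\eta>0$,

$$\mathbb P(S>y)\ge\exp\{-(1+\eta)y^2/(2\tau^2)\},\tag{6.1}$$

provided that $y/\tau$ is large enough and $ya/\tau^2$ is small enough, in terms of $\eta$ only.

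**Theorem 5.** *Assume (1.1) and (1.2), and let $D$ be bounded. For each $\varepsilon>0$ there is a $\Gamma$ such that almost surely, for all large $n$ and all $h\in\mathcal D_n(\Gamma)$,*

$$\big|\,\|B_h+\mathfrak S_{nh}\|_\infty-\Lambda_{nh}\big|\le\varepsilon(\|B_h\|_\infty+u_{nh}).$$

*Proof.* Let $\eta$ be small. Constants $C$ do not depend on $\eta$. Write $u=u_{nh}$. Since $u\le\Gamma^{-1/2}$, we may take $u$ as small as we please in terms of $\eta$. Lemma 4 with $Z=D$ gives $\omega_h(\nu_n)\le Cu$.

Round $n$ down to the sequence $\lfloor(1+\eta)^i\rfloor$, and $h$ up to the sequence $\frac12(1+\eta)^{-j}$. By Lemma 4 and (2.6), the first step changes $\mathfrak S_{nh}$ by at most $C\sqrt\eta\,u$. Lemmas 3 and 5(b) control the remaining changes. Altogether, for large $n$, the two quantities being compared change by at most $C\sqrt\eta\,(\|B_h\|_\infty+u)$.

For each retained $n$, only $O(\log n)$ values of $h$ remain. So it suffices to show, for each retained pair, that the difference is at most $C\eta u$, apart from an event of probability $O(n^{-\eta^2}\log n)$. We may work on the events of Lemma 4. Bernstein's inequality gives, for $\lambda>0$,

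$$\mathbb P\Big(|\mathfrak S_{nh}(t)|>v_h(t)\sqrt{\frac{2\lambda}{nh}}+\frac{C\lambda}{nh}\Big)\le2e^{-\lambda}.\tag{6.2}$$

*The upper bound.* Cut $[0,1]$ into closed cells with lengths between $\eta h/2$ and $\eta h$. In each cell, select a point where $|B_h|$ is largest. By (2.6), $\mathfrak S_{nh}$ oscillates by at most $C\eta u$ on a cell. So it is enough to bound $|B_h|+|\mathfrak S_{nh}|$ at the selected points. These fall into $O(1/\eta)$ sets, each $h$-separated.

Consider one such set. Remove a point attaining the minimum in (1.7), give it the last index, and repeat with the remaining points. This produces an enumeration $t_1,t_2,\dots$ with

$$|B_h(t_k)|+v_h(t_k)\sqrt{2\log k/(nh)}\le\Lambda_{nh}\quad\text{for every }k.$$

Apply (6.2) at $t_k$ with $\lambda=\log k+\eta^2\log n$. Then $|B_h(t_k)|+|\mathfrak S_{nh}(t_k)|\le\Lambda_{nh}+C\eta u$ for all $k$, except with probability $2n^{-\eta^2}\sum_{k\le n+1}k^{-1}$.

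*The lower bound.* Choose $\mathcal T$ for which the minimum in (1.7) is at least $\Lambda_{nh}-\eta u$, and let $k=\#\mathcal T$. Suppose first that $k\le n^{\eta^2}$, or that $v_h\le\eta$ somewhere on $\mathcal T$. Then $|B_h(t)|\ge\Lambda_{nh}-C\eta u$ for some $t\in\mathcal T$, and (6.2) with $\lambda=\eta^2\log n$ finishes the proof.

Otherwise, take $K$ large in terms of $\eta$, and put

$$S(t)=\int_{|s-t|\le Kh}\mathfrak R_h(s,t)\,d\nu_n(s).$$

By (2.6), $|S(t)-\mathfrak S_{nh}(t)|\le\eta u$. Keep at least $k/(2K+2)$ points of $\mathcal T$ that are more than $2Kh$ apart. Given the design, the corresponding $S(t)$ are independent. Each is a sum of independent centered terms bounded by $C/(nh)$, with variance $\tau(t)^2$, say. By (2.1), (2.2) and Lemma 4 with $Z=\sigma^2(X)$,

$$|nh\,\tau(t)^2-v_h(t)^2|\le C(u+e^{-cK})\le\eta^3\le\eta\,v_h(t)^2.$$

Let $y=(1-\eta)\tau(t)\sqrt{2\log k}$. Then $y/\tau(t)\to\infty$ and $y/(nh\,\tau(t)^2)\le Cu/\eta$, so (6.1) applies. With conditional probability at least $k^{-(1-\eta)}$, the sum $S(t)$ has the sign of $B_h(t)$ and exceeds $y$ in absolute value. (If $B_h(t)=0$, either sign will do.) In that event,

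$$|B_h(t)+\mathfrak S_{nh}(t)|\ge\Lambda_{nh}-C\eta u.$$

The conditional probability that this happens at none of the retained points is at most $\exp\{-k^\eta/(2K+2)\}$. This is negligible, since $k>n^{\eta^2}$. ∎

## 7. Uniform error bounds

*Proof of the Main Theorem.* Write $u=u_{nh}$ and $e=(b_n+\log n)/(nh)$. On $\mathcal D_n(\gamma)$ we have $u\le\gamma^{-1/2}$ and $u^2\le e$. So (3.4) and Theorem 4 give

$$\|f^{nh}-f_o-B_h-\mathfrak S_{nh}\|_\infty\le Cu\,h^m\|f_o^{(m)}\|_\infty+Ce.$$

For $h\le1/\log n$, the first term on the right is $o(u)$. For $h>1/\log n$, it is either zero or, by Lemma 5(c), $o(\|B_h\|_\infty)$.

Next, split $D=(D-D^T)+D^T$. The first part is bounded and conditionally centered. Let primes denote the quantities defined with this part in place of $D$. By Minkowski's inequality, $\|v_h-v_h'\|_\infty\le Cs_T^{1/2}$. Together with (2.6) and Theorem 4, this gives

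$$|\Lambda_{nh}-\Lambda_{nh}'|\le Cs_T^{1/2}u,\qquad\|\mathfrak S_{nh}-\mathfrak S_{nh}'\|_\infty\le C(s_T^{1/4}u+e),$$

with $C$ independent of $T$. Choose $T$ large by (1.8), and apply Theorem 5 to the bounded part. Since $\|B_h\|_\infty\le\Lambda_{nh}$, there is a $\Gamma$ such that, on $\mathcal D_n(\Gamma)$,

$$\big|\,\|f^{nh}-f_o\|_\infty-\Lambda_{nh}\big|\le\varepsilon(\Lambda_{nh}+u)+Ce.$$

For $\gamma\le nh/\log n\le\Gamma$, the same bound holds with a larger $C$. Indeed, $e\ge1/\Gamma$ there, so $\|f^{nh}-f_o\|_\infty$ and $\Lambda_{nh}$ are both $O(e)$, by Theorem 1 and Lemma 5(a).

As $\log n=O(b_n)$, this proves (1.9). In case (P), we have $\log n=o(b_n)$, and Theorem 4 allows $b_n$ to be replaced by $\eta b_n$ without affecting $C$. So the last term of (1.9) may be taken to be $\varepsilon b_n/(nh)$.

The bound $u_{nh}=O(\Lambda_{nh})$ is Lemma 5(d). Finally, under (1.5) we may take $b_n=n^{1/\kappa}$, and then $b_n/(nh)\le\gamma^{-1/2}u_{nh}$ on the range in (1.10). ∎

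*Proof of the Corollary.* The assumption on $b_n$ forces $na_n/\log n\to\infty$, and (1.9) shows that $\|f^{nh}-f_o\|_\infty=\Lambda_{nh}+o(r_{nh})$. It remains to evaluate $\Lambda_{nh}$ as $h\to0$.

Let $t\to t_0$ with $\min(t,1-t)/h\to\infty$. By (2.2), the functions $y\mapsto h\,\mathfrak R_h(t+hy,t)$ are uniformly Lipschitz and bounded by $Ce^{-c|y|}$. By (2.4), every limit $k$ solves $(-1)^mk^{(2m)}+w(t_0)k=\delta_0$ on $\mathbb R$. So $k$ has Fourier transform $(w(t_0)+\xi^{2m})^{-1}$, as in [16]. Plancherel's theorem and a beta integral give

$$2v_h(t)^2\longrightarrow\frac{\sigma^2(t_0)w(t_0)}{\pi}\int_{\mathbb R}\frac{d\xi}{(w(t_0)+\xi^{2m})^2}=\alpha(t_0)^2.\tag{7.1}$$

For the bias, (2.8) and the continuity of $f_o^{(m)}$ give, uniformly in $t$,

$$h^{-m}B_h(t)=f_o^{(m)}(t)\{U_h^0(t)-U_h^1(t)\}+o(1),\qquad U_h^i(t)=h^m\partial_s^{m-1}\mathfrak R_h(i,t).$$

Here $|U_h^i(t)|\le Ce^{-c|t-i|/h}$, by (2.2). The function $h^{-m}U_h^0$ represents the functional $g\mapsto g^{(m-1)}(0)$. Hence $V_h(y)=U_h^0(hy)$ satisfies

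$$\int_0^{1/h}\{w(hy)V_hg+V_h^{(m)}g^{(m)}\}\,dy=g^{(m-1)}(0)\quad\text{for all }g\in W^{m,2}(0,1/h).$$

Taking $g=V_h$ shows that $V_h$ is bounded in $W^{m,2}(0,1/h)$. By weak compactness and the uniqueness in (1.11), $V_h(y)\to w(0)^{-1/2}U(w(0)^{1/(2m)}y)$ locally uniformly. The exponential bound makes the convergence uniform. The right endpoint is treated in the same way. Thus $h^{-m}\|B_h\|_\infty\to\beta$.

Now let $\varepsilon>0$ and $\lambda=\sqrt{\log(1/h)/(nh)}$. For $K$ large and $h$ small, we have $|B_h|\le\varepsilon h^m$ and $|\sqrt2\,v_h-\alpha(\cdot)|\le\varepsilon$ on $[Kh,1-Kh]$. An $h$-separated set that meets this interval contributes at most $\varepsilon h^m+(\alpha+\varepsilon+o(1))\lambda$ to (1.7). Any other one has at most $2K+2$ points, and contributes at most $(\beta+o(1))h^m+o(\lambda)$.

Conversely, singletons give $\Lambda_{nh}\ge(\beta-o(1))h^m$. A maximal $h$-separated subset of a fixed interior interval on which $\alpha(t)>\alpha-\varepsilon$ gives $\Lambda_{nh}\ge(\alpha-2\varepsilon-o(1))\lambda$. So $\Lambda_{nh}=\max(\beta h^m,\alpha\lambda)+o(h^m+\lambda)$. ∎
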